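\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\n}{\bm{n}}
\newcommand{\m}{\bm{m}}
\newcommand{\p}{\bm{p}}
\newcommand{\e}{\bm{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mK}{\mathsf{K}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{General solution of the logarithmic model on the honeycomb and triangular lattices with arbitrary couplings.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vekslerchik bilinearized a model with logarithmic interaction on the honeycomb and triangular lattices, assuming that its three coupling constants add up to zero, and asked what happens without this assumption. We bilinearize the model for arbitrary nonzero couplings, which may vary from edge to edge, and express its general solution through determinants of the least possible size. This gives the exact degrees of the solution. For periodic couplings the algebraic entropy vanishes if and only if the couplings add up to zero at every vertex and around every face. For three constants with nonzero sum it lies between $\ln 2.5115\ldots$ and $\ln(1+\sqrt3)$, both bounds being attained, and no solution is a rational function of exponentials.
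\end{abstract}

\noindent\textit{Keywords:} honeycomb lattice, triangular lattice, tau-functions, determinant solutions, algebraic entropy.

\noindent\textit{Mathematics Subject Classification:} 39A36, 39A14, 37K60, 15A15.

\section{Introduction.}

This paper deals with the field equations of the action $\sum\Gamma\ln|u-u'|$, where the sum runs over the edges of the honeycomb or the triangular lattice (HL or TL). Our aim is to solve them without imposing any relation on the couplings $\Gamma$.

The model comes from the theory of integrable equations on graphs developed by Adler \cite{A01} and by Bobenko and Suris \cite{BS02}. Vekslerchik \cite{V16} considered couplings $\Gamma_1,\Gamma_2,\Gamma_3$ that depend only on the direction of the edge and satisfy
\begin{equation}
\Gamma_1+\Gamma_2+\Gamma_3=0. \label{restr}
\end{equation}
He reduced the equations to a bilinear system for three tau-functions and obtained Toeplitz and $N$-soliton solutions. Vector models were later treated in a similar way \cite{V16b,V18}, and the Cauchy problem for the related cross-ratio system was solved in terms of dimers \cite{ATM}. All this work rests on integrability. Condition \eqref{restr} excludes, in particular, positive couplings, for which the solutions are the fixed-energy harmonic functions of Abrams and Kenyon \cite{AK}. The Conclusion of \cite{V16} observes that a similar condition is not needed for the integrability of Hirota's equation, and proposes to solve the model without \eqref{restr}.

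As recalled below, the model is a lattice potential KdV equation with a variable right-hand side. On the square lattice, conditions on this right-hand side have been derived from singularity confinement \cite{PGR} and from the degrees of the first iterates \cite{TGR}; see also \cite{RT}, and \cite{WMRG} for late confinement. Halburd's method \cite{H17} obtains exact degrees from singularity patterns, and Mase \cite{M24} made it rigorous for a class of autonomous quad-equations. For our problem, however, the failure of the first confinement condition settles nothing. Depending on the couplings, a singularity may be confined after any number of steps, and its order may grow in the meantime. We show that all these possibilities are governed by one rule, a matching of brackets labelled by partial sums of the couplings.

The model is defined in section \ref{sec-def}. In section \ref{sec-bil} we use the bracket rule to construct a bilinear system that holds for all couplings and produces all solutions. In section \ref{sec-sol} we solve it by determinants. There we also give a closed-form family for any $\Gamma_1,\Gamma_2,\Gamma_3$ and show that solitons of the type found in \cite{V16} require \eqref{restr}. In section \ref{sec-deg} we calculate the algebraic entropy \cite{BV} and find all periodic couplings for which it vanishes. The two longer proofs are placed in the appendices.

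\section{The model and its Cauchy problem.}\label{sec-def}

\subsection{Honeycomb and triangular lattices.}

It is convenient to treat the two lattices together, as dual graphs. Let $\e_1,\e_2,\e_3$ be the standard basis of $\ZZ^3$ and
\[
\Lambda=\Lambda^-\cup\Lambda^0\cup\Lambda^+,
\]
where $\Lambda^-,\Lambda^0,\Lambda^+$ consist of the $\n\in\ZZ^3$ with $n_1+n_2+n_3=-1,0,1$ respectively. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. For $\p\in\Lambda^-$ the points $\p$, $\p+\e_j$, $\p+\e_j+\e_k$, $\p+\e_k$ form a \emph{plaquette} of type $i$. Projected along $(1,1,1)$, the plaquettes tile the plane by rhombi. The diagonals $\{\p,\p+\e_j+\e_k\}$ are the edges of the HL $\Lambda^-\cup\Lambda^+$, and the diagonals $\{\p+\e_j,\p+\e_k\}$ are the edges of the TL $\Lambda^0$.

To each plaquette, and to both its diagonals, we assign a complex coupling $\Gamma_i(\p)\ne0$. The field equations on either lattice are
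\begin{equation}
\sum_{\m\sim\n}\frac{\Gamma(\n,\m)}{u(\n)-u(\m)}=0, \label{field}
\end{equation}
where $\m$ runs over the neighbours of $\n$ in that lattice and $\Gamma(\n,\m)$ is the coupling of the edge. A solution is understood to be finite and to take different values at neighbouring vertices. We call a vertex \emph{neutral} if its charge
\[
Q(\n)=\sum_{\m\sim\n}\Gamma(\n,\m)
\]
is zero. The charge of a vertex of one lattice is the sum of the couplings around a face of the other. By \emph{constant couplings} we mean $\Gamma_i(\p)=\Gamma_i$. In this case the neutrality of any one vertex is equivalent to \eqref{restr}.

\subsection{Quad-equations.}

Consider the system
\begin{equation}
\bigl[u(\p)-u(\p+\e_j+\e_k)\bigr]\bigl[u(\p+\e_j)-u(\p+\e_k)\bigr]=\Gamma_i(\p) \label{quad}
\end{equation}
on $\Lambda$. If $u$ is given on one of the two lattices, \eqref{quad} prescribes its increments along the edges of the other. The sum of these increments around the face containing $\n$ is, up to sign, the left-hand side of \eqref{field}. Hence a solution of \eqref{quad} solves \eqref{field} on both lattices, and any solution of \eqref{field} on one lattice extends to a solution of \eqref{quad}, uniquely up to an additive constant. This extension is the conjugate function of \cite{AK}. From now on we work with \eqref{quad}.

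\subsection{Cauchy problem.}

Define the \emph{column} and the \emph{height} of a vertex by
\[
s(\n)=n_1-n_2-n_3,\qquad t(\n)=n_2-n_3 .
\]
Odd columns belong to the HL and have one vertex at each height. Even columns belong to the TL and have one vertex at every second height. Each $\n$ is the top corner of exactly one plaquette, whose bottom, left and right corners lie in the columns $s$, $s-1$ and $s+1$:
\begin{equation}
\begin{array}{c|c|ccc}
 &\text{type}&\n^B&\n^L&\n^R\\ \hline
\n\in\Lambda^0&1&\n-\e_2+\e_3&\n+\e_3&\n-\e_2\\
\n\in\Lambda^-&2&\n+\e_1+\e_3&\n+\e_3&\n+\e_1\\
\n\in\Lambda^+&3&\n-\e_1-\e_2&\n-\e_1&\n-\e_2
\end{array}\label{table}
\end{equation}
We denote the coupling of this plaquette by $\Gamma(\n)$ and the next vertex above $\n$ in its column by $\n^T$. We write $f,f^B,\dots$ for $f(\n),f(\n^B),\dots$. Then \eqref{quad} becomes
\begin{equation}
u=u^B+\frac{c}{u^R-u^L},\qquad c=(-1)^{s(\n)}\,\Gamma(\n). \label{evol}
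\end{equation}
The \emph{initial} vertex of column $s$ is its highest vertex with $t\le0$, and $x_s$ is the value of $u$ there. For either lattice, the $x_s$ of one parity are values of the field, and the differences of the others serve as momenta. Equation \eqref{evol} determines $u$ on $\Omega=\{\n\in\Lambda:t(\n)\ge1\}$ as a rational function of the $x_s$. The opposite half-plane is treated by the reflection $\n\to-\n$.

We carry out the evolution one vertex at a time. At each stage every column has a current vertex, at first the initial one. When $\n^L,\n^B,\n^R$ are current, a \emph{move} replaces $\n^B$ by $\n$. Each vertex depends on finitely many others, so we can fix a sequence of moves that exhausts $\Omega$.

\section{Bilinearization for arbitrary couplings.}\label{sec-bil}

\subsection{Brackets.}

To each $\n\in\Omega$ we attach two numbers,
\begin{equation}
\lambda(\n)=\mu(\n^B)+\Sigma(\n^B),\qquad \mu(\n)=\lambda(\n)+\Gamma(\n), \label{levels}
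\end{equation}
starting with $\lambda=0$ at the lowest vertex of $\Omega$ in each column. Here $\Sigma(\m)$ is the sum of the couplings of the plaquettes that have $\m$ as their left or right corner. In other words, we keep a running sum of the couplings of all moves in the columns $s-1,s,s+1$. Its values just before and just after the creation of $\n$ are $\lambda(\n)$ and $\mu(\n)$.

Going up a column, write at each $\n\in\Omega$ an opening bracket labelled $\lambda(\n)$ and then a closing bracket labelled $\mu(\n)$. Match each closing bracket with the latest preceding opening bracket that has the same label and is still unmatched, if there is one. The vertex whose opening bracket is matched with the closing bracket of $\n$ is denoted by $\n^*$. Since $\Gamma(\n)\neq0$, it lies strictly below $\n$.

Let $\kappa(\m)\in\{1,2,\dots,\infty\}$ be the number of steps after which the opening bracket of $\m$ is matched. We say that $\m$ is \emph{open at} $\n$ if it lies $r$ steps below $\n$ in the same column, with $0\le r<\kappa(\m)$. From $\mu(\m^T)-\lambda(\m)=Q(\m)$ we get
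\begin{equation}
\kappa(\m)=1\iff \m\text{ is neutral}. \label{kappa1}
\end{equation}
At the other extreme, for positive couplings the running sum increases and $\kappa\equiv\infty$.

\subsection{Tau-functions.}

The bilinear system for the triplet $(\sigma,\tau,\rho)$ is
\begin{align}
\sigma^R\tau^L-\sigma^L\tau^R&=\tau^B\rho, \label{b1}\\
\tau\rho^*&=\tau^B\rho, \label{b2}\\
\sigma\rho^*-\sigma^B\rho&=c\,\tau^L\tau^R \label{b3}
\end{align}
for $\n\in\Omega$, where $\rho^*=\rho(\n^*)$, and $\rho^*=1$ if $\n^*$ does not exist. Our first main result is the following.

\begin{proposition}\label{prop-bil}
Let the couplings be arbitrary nonzero numbers.

(a) If $(\sigma,\tau,\rho)$ solves \eqref{b1}--\eqref{b3} and $\tau,\rho$ do not vanish, then $u=\sigma/\tau$ solves \eqref{evol}.

(b) With $\sigma=x_s$ and $\tau=1$ at the initial vertices, the solution of \eqref{b1}--\eqref{b3} consists of polynomials in the $x_s$. At each vertex $\sigma$ and $\tau$ are coprime, and
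\begin{equation}
\tau(\n)=\prod_{\m\text{ open at }\n}\rho(\m). \label{prod}
\end{equation}

(c) Every solution of \eqref{field} on the HL or the TL is given on $\Omega$ by the value of $\sigma/\tau$ at its Cauchy data, and no $\tau(\n)$ vanishes at these data.
\end{proposition}

For (a), equation \eqref{b1} gives $u^R-u^L=\tau^B\rho/\tau^L\tau^R$, and the other two give $u-u^B=c\,\tau^L\tau^R/\tau^B\rho$. Formula \eqref{prod} is the solution of \eqref{b2}. The substance of the proposition is the rest of (b): all divisions are exact, and no further cancellation ever occurs. This is proved in appendix \ref{app-a}. Part (c) follows by induction on the moves. Indeed, for a solution $u^R\ne u^L$, so \eqref{b1} gives $\rho\ne0$, then \eqref{b2} gives $\tau\ne0$, and the calculation in (a) gives $u=\sigma/\tau$.

If all vertices are neutral, then $\rho=\tau$ and $\rho^*=\tau^B$, and the system collapses to the Hirota form
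\[
\sigma^R\tau^L-\sigma^L\tau^R=\tau\tau^B,\qquad \sigma\tau^B-\sigma^B\tau=c\,\tau^L\tau^R .
\]
For integrable equations, polynomiality and coprimeness of tau-functions are familiar phenomena (see \cite{NY,KMMT}).

\section{Exact solutions.}\label{sec-sol}

\subsection{Determinant solutions.}\label{sec-det}

The solitons of \cite{V16} are built from matrices that satisfy Sylvester equations with right-hand sides of rank one. We show that the general solution has a structure of the same kind. The step used below is modelled on the middle convolution \cite{DR} and on the reflection functors of \cite{CBH}.

At each stage we attach to column $s$ a vector space $V_s$, an operator $\mM_s$ on it that is affine in the Cauchy data, a vector $\ket{b_s}$, a covector $\bra{a_s}$, and maps $\mC_{s\pm1,s}:V_s\to V_{s\pm1}$. Only $\mM_s$ depends on the Cauchy data. Initially all $V_s$ are zero. Put $\xi_s=x_{s+1}-x_{s-1}$ and $W_s=V_{s-1}\oplus\CC\oplus V_{s+1}$, and define $\hat\mM_s:W_s\to W_s$, $\mA_s:V_s\to W_s$ and $\mB_s:W_s\to V_s$ by
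\begin{gather*}
\hat\mM_s=\begin{pmatrix}\mM_{s-1}&\ket{b_{s-1}}&0\\ \bra{a_{s-1}}&\xi_s&-\bra{a_{s+1}}\\ 0&\ket{b_{s+1}}&\mM_{s+1}\end{pmatrix},\qquad
\mA_s=\begin{pmatrix}\mC_{s-1,s}\\ \bra{a_s}\\ \mC_{s+1,s}\end{pmatrix},\\
\mB_s=\begin{pmatrix}-\mC_{s,s-1}&\ket{b_s}&\mC_{s,s+1}\end{pmatrix}.
\end{gather*}
A move in column $s$, with the constant $c$ of \eqref{evol}, acts as follows:
\begin{equation}
\mZ=\mA_s\mB_s+c,\qquad V_s'=\operatorname{im}\mZ,\qquad \mM_s'=\hat\mM_s|_{V_s'} . \label{step}
\end{equation}
The new $\mA_s'$ is the inclusion $V_s'\to W_s$, and $\mB_s'$ is $\mZ$ viewed as a map onto $V_s'$. Their blocks define the new $\bra{a_s}$, $\ket{b_s}$, $\mC_{s\pm1,s}$ and $\mC_{s,s\pm1}$. Note that $\mA_s'\mB_s'=\mA_s\mB_s+c$.

To justify \eqref{step}, we show that at every stage and for all $s$
\begin{equation}
\hat\mM_s\mA_s=\mA_s\mM_s,\qquad \mB_s\hat\mM_s=\mM_s\mB_s. \label{inter}
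\end{equation}
Written in blocks, these relations are
\begin{align}
\mC_{r,s}\mM_s-\mM_r\mC_{r,s}&=\ket{b_r}\bra{a_s}\qquad(|r-s|=1), \label{syl}\\
\bra{a_s}(\mM_s-\xi_s)&=\bra{a_{s-1}}\mC_{s-1,s}-\bra{a_{s+1}}\mC_{s+1,s}, \label{rowa}\\
(\mM_s-\xi_s)\ket{b_s}&=\mC_{s,s+1}\ket{b_{s+1}}-\mC_{s,s-1}\ket{b_{s-1}}. \label{colb}
\end{align}
They are trivial at the start. If they hold before a move in column $s$, then $\mZ$ commutes with $\hat\mM_s$. So $V_s'$ is invariant, and \eqref{inter} holds for the new data of column $s$. This covers \eqref{rowa} and \eqref{colb} for this column and all equations \eqref{syl} that involve it. The only other relations containing changed data are \eqref{rowa} and \eqref{colb} for the columns $s\pm1$. They contain them only through $\bra{a_s}\mC_{s,s\pm1}$ and $\mC_{s\pm1,s}\ket{b_s}$. Up to sign these are off-diagonal blocks of $\mA_s\mB_s$, which the move does not change. This proves \eqref{inter}.

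Next we claim that the current value of $u$ in column $s$ is $x_s+\bra{a_s}\mM_s^{-1}\ket{b_s}$. If this holds before a move, then the Schur complement of the two outer blocks of $\hat\mM_s$ equals $u^R-u^L$. Hence $\hat\mM_s$ and $\mM_s'$ are invertible over the field of rational functions, and $\bra0\hat\mM_s^{-1}\ket0=1/(u^R-u^L)$, where $\ket0$ is the unit vector of the middle summand of $W_s$. By \eqref{inter},
\[
\bra{a_s'}\mM_s'^{-1}\ket{b_s'}=\bra0\hat\mM_s^{-1}(\mA_s\mB_s+c)\ket0
=\bra{a_s}\mM_s^{-1}\ket{b_s}+\frac{c}{u^R-u^L},
\]
which is \eqref{evol}. Denoting by $\mM(\n)$, $\bra{a(\n)}$, $\ket{b(\n)}$ the data produced by the move that creates $\n$, we arrive at

\begin{proposition}\label{prop-det}
For arbitrary nonzero couplings, the general solution of the HL and TL equations on $\Omega$ is
\begin{equation}
u(\n)=x_{s(\n)}+\bra{a(\n)}\,\mM(\n)^{-1}\,\ket{b(\n)}. \label{gen}
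\end{equation}
The size of $\mM(\n)$ equals $\deg\tau(\n)$. Up to a common nonzero constant factor,
\[
\tau=\det\mM,\qquad \sigma=\det\begin{pmatrix}\mM&\ket{b}\\-\bra{a}&x_s\end{pmatrix}.
\]
No smaller determinant with entries affine in the Cauchy data can serve as a denominator of $u(\n)$.
\end{proposition}

The size is calculated in appendix \ref{app-b}. The last two assertions follow from it, because by proposition \ref{prop-bil} $\tau$ divides every denominator of $u$.

\subsection{Product solutions.}

For constant couplings there are also solutions in closed form on the whole lattice. Put $S=\Gamma_1+\Gamma_2+\Gamma_3$. Choose $q\ne0,1$, and choose $F_0$ so that $F_l=F_0-lS$ differs from $0$ and from $\Gamma_2+\Gamma_3$ for all $l\in\ZZ$. For each $l$, let $r_l$ be either root of
\begin{equation}
F_l(1-r)(q-r)-\Gamma_2(q-r)-q\Gamma_3(1-r)=0. \label{quadr}
\end{equation}
These roots differ from $0$, $1$ and $q$. Set $\varphi(\n)=R_{n_1}q^{n_2}$, where $R_0=1$ and $R_{l+1}=r_lR_l$.

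\begin{proposition}
For any nonzero $\Gamma_1,\Gamma_2,\Gamma_3$, the function
\[
u=\varphi\ \text{ on }\Lambda^0,\qquad
u=\frac{F_{n_1}}{(1-q)\varphi}\ \text{ on }\Lambda^-,\qquad
u=\frac{q\,(F_{n_1}+\Gamma_1)}{(1-q)\varphi}\ \text{ on }\Lambda^+
\]
solves the HL and TL equations. If the parameters are real and $q\Gamma_2\Gamma_3>0$, it is real for every choice of the roots.
\end{proposition}

To check this, take $\p\in\Lambda^-$ and put $l=p_1$, $r=r_l$, $X=\Gamma_2/(1-r)$, $Y=\Gamma_3/(q-r)$. Then $F_l=X+qY$ and $F_{l+1}+\Gamma_1=r(X+Y)$. For $i=1,2,3$, the first factor in \eqref{quad} multiplied by $\varphi(\p)$ equals $\Gamma_1/(q-1)$, $X$, $-Y$. The second factor divided by $\varphi(\p)$ equals $q-1$, $1-r$, $r-q$. Thus \eqref{quad} holds. If $q\Gamma_2\Gamma_3>0$, the left-hand side of \eqref{quadr} has opposite signs at $r=1$ and $r=q$, so its roots are real and distinct.

\subsection{Solutions rational in exponentials.}

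On each sublattice, the $N$-soliton solutions of \cite{V16} are ratios of finite sums of exponentials $\text{const}\cdot z_1^{n_1}z_2^{n_2}z_3^{n_3}$. Solutions of this kind do not survive the removal of \eqref{restr}.

\begin{proposition}\label{prop-nogo}
Let the couplings be constant. Suppose that \eqref{field}, on the HL or the TL, has a solution that on each sublattice is a ratio of two finite sums of exponentials with nowhere vanishing denominator. Then \eqref{restr} holds.
\end{proposition}

We first construct a mean value. Identify each sublattice with $\ZZ^2$. The exponentials occurring in $u$ generate a finitely generated group of characters. Its torsion elements are trivial on a subgroup $\mathcal L\subset\ZZ^2$ of finite index, and its restriction to $\mathcal L$ is a free abelian group, which we order lexicographically. A ratio $f$ of sums of these exponentials, with nowhere vanishing denominator, then has on each coset of $\mathcal L$ a unique expansion as an iterated Laurent series. Translations by $\mathcal L$ multiply each monomial by a number and leave the constant term unchanged. Therefore the average $\langle f\rangle$ of the constant terms over the cosets is linear in $f$, is invariant under all translations, and satisfies $\langle1\rangle=1$.

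Now multiply \eqref{field} by $2u(\n)$ to obtain
\[
Q(\n)+\sum_{\m\sim\n}\Gamma(\n,\m)\,\frac{u(\n)+u(\m)}{u(\n)-u(\m)}=0 .
\]
Take the mean and, for the HL, add the results for $\Lambda^+$ and $\Lambda^-$. The fractions are skew-symmetric in $\n$ and $\m$, so their means cancel in pairs. What remains is $2(\Gamma_1+\Gamma_2+\Gamma_3)=0$.

\section{Degrees and algebraic entropy.}\label{sec-deg}

Let $P=\deg\tau$ and $N=\deg\rho$ be the total degrees in the Cauchy data. By induction, $u(\n)-x_{s(\n)}$ has negative degree (numerator minus denominator). So $u$ and $u^R-u^L$ have degree one, and $\deg\sigma=P+1$. Equations \eqref{b1} and \eqref{prod} give the linear system
\begin{equation}
N=P^L+P^R-P^B+1,\qquad P(\n)=\sum_{\m\text{ open at }\n}N(\m), \label{deg}
\end{equation}
with $P=0$ at the initial vertices. It determines the degrees exactly, for all couplings. The algebraic entropy is
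\[
h=\limsup_{t\to\infty}\frac1t\ln\max_{t(\n)=t}P(\n).
\]
By \eqref{b1} and \eqref{b2}, $P\le P^L+P^R+1$. Hence $h$ does not change if $\n$ is restricted to the HL or to the TL.

\subsection{Periodic couplings.}

System \eqref{deg} can be rewritten without subtractions. For $\m\in\Omega$ define the cone
\[
\mathcal C(\m)=\begin{cases}
\{\n\in\Lambda:\ n_2\ge m_2,\ n_3\le m_3\}&(\m\in\Lambda^0),\\
\{\n\in\Lambda:\ n_1\le m_1,\ n_3\le m_3\}&(\m\in\Lambda^-),\\
\{\n\in\Lambda:\ n_1\ge m_1,\ n_2\ge m_2\}&(\m\in\Lambda^+).
\end{cases}
\]
In all three cases $\n\in\mathcal C(\m)$ implies $n_2\ge m_2$ and $n_3\le m_3$. So $t(\n)\ge t(\m)$, and equality with $\n\ne\m$ is possible only for $\m\in\Lambda^0$, $\n\notin\Lambda^0$. In particular, the cones contain no initial vertices. A vertex of height $t$ lies in $O(t^2)$ cones, exactly $t(t+1)/2$ of which have $\m\in\Lambda^0$.

Put $\Box f=f+f^B-f^L-f^R$. The indicator of $\mathcal C(\m)$ is a product of step functions of two coordinates. Hence $\Box$ annihilates it on every plaquette that does not straddle both steps. Only the plaquette with top corner $\m$ straddles both, and there the result is $1$. Thus these indicators are the Green functions of $\Box$. By \eqref{deg}, $\Box P=1+\delta$, where
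\[
\delta(\n)=P(\n)-N(\n)=\sum_{\m\ne\n,\ \m\text{ open at }\n}N(\m),
\]
and we obtain
\begin{equation}
P(\n)=\sum_{\m:\ \n\in\mathcal C(\m)}\bigl[1+\delta(\m)\bigr],\qquad
N(\n)=1+\sum_{\m\ne\n:\ \n\in\mathcal C(\m)}\bigl[1+\delta(\m)\bigr]. \label{green}
\end{equation}
System \eqref{deg} makes sense for any function $\kappa$, whether or not it comes from couplings. Induction in \eqref{green} gives a \emph{comparison principle}: $N$ and $P$ are positive and do not decrease when values of $\kappa$ are increased.

\begin{proposition}\label{prop-per}
For doubly periodic nonzero couplings the following conditions are equivalent:

(i) $h=0$;

(ii) $P(\n)$ grows quadratically with the height;

(iii) all vertices of both the HL and the TL are neutral;

(iv) $\Gamma_i(\p)=\alpha_j(p_j)-\alpha_k(p_k)$ for some sequences $\alpha_1,\alpha_2,\alpha_3$.
\end{proposition}

If (iii) holds, then $\delta=0$ by \eqref{kappa1}, and \eqref{green} gives (ii), which implies (i).

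Suppose that (iii) fails. By periodicity some $\m_0\in\Omega$ is not neutral. Take $\bm d=(0,1,-1)$, $(-1,2,-1)$ or $(1,1,-2)$ according as $\m_0^T$ lies in $\Lambda^0$, $\Lambda^-$ or $\Lambda^+$. Choose an integer $D\ge2$ such that $D\bm d$ is a period, and put $\m_r=\m_0+rD\bm d$. None of these vertices is neutral, so $\delta(\m_r^T)\ge N(\m_r)$. By \eqref{table}, $\m_r\in\mathcal C(\m_l^T)$ and $\m_r\ne\m_l^T$ for $l<r$. Hence \eqref{green} gives
\[
N(\m_r)\ge1+\sum_{l=0}^{r-1}N(\m_l),
\]
so that $P(\m_r)\ge N(\m_r)\ge2^r$. Since $t(\m_r)\le t(\m_0)+3Dr$, we get $h\ge(\ln2)/(3D)$, and (i) fails.

Finally, (iv) asks for labels on the sides of the plaquettes such that, in a plaquette of type $i$, a side parallel to $\e_j$ exceeds a side parallel to $\e_k$ by the coupling. (Opposite sides then have equal labels, so the label of $\{\n,\n+\e_j\}$ depends only on $j$ and $n_j$.) The prescribed increments add up to zero around each plaquette and to $\pm Q(\n)$ around each vertex $\n$. The plane being simply connected, the labels exist exactly when (iii) holds. This completes the proof.

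The couplings (iv) are those of the integrable construction of \cite{A01,BS02}, so proposition \ref{prop-per} is a converse to that construction on these lattices. Neutrality of the HL vertices alone is not enough. For example, colour the edges of the HL with three colours so that two colours alternate around each hexagon, and give the colours the couplings $1,1,-2$. Every HL vertex is then neutral but no TL vertex is, so $h>0$.

\subsection{Constant couplings.}

For constant couplings $\kappa$ depends only on the sublattice. Let $\kappa_1,\kappa_2,\kappa_3$ be its values on $\Lambda^0,\Lambda^-,\Lambda^+$. The degrees depend only on the sublattice and the height. Let $P_i(z)$ and $N_i(z)$ be their generating series, with the same numbering and with weight $z^t$ for $t\ge1$. Put $g=z/(1-z)$ and $[\kappa]_z=(1-z^\kappa)/(1-z)$, with the convention $z^\infty=0$. By \eqref{table}, system \eqref{deg} becomes
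\begin{gather*}
N_1+z^2P_1=z(P_2+P_3)+g,\qquad N_2+zP_3=N_3+zP_2=(1+z)P_1+g,\\
P_1=[\kappa_1]_{z^2}N_1,\qquad P_2\pm P_3=[\kappa_2]_{\pm z}N_2\pm[\kappa_3]_{\pm z}N_3 .
\end{gather*}
The sum and the difference of the equations for $N_2$ and $N_3$ read
\begin{gather*}
[\kappa_2+1]_zN_2+[\kappa_3+1]_zN_3=2(1+z)P_1+2g,\\
[\kappa_2+1]_{-z}N_2=[\kappa_3+1]_{-z}N_3 .
\end{gather*}
Therefore $P_2+P_3=2H\,[(1+z)P_1+g]$ and $P_1=G\,[z(P_2+P_3)+g]$, where
\begin{equation}
G=\frac{1-z^{2\kappa_1}}{1-z^{2\kappa_1+2}},\qquad
H=\sum_{i=2,3}\frac{1-z^{\kappa_i}}{1-(-z)^{\kappa_i+1}}\Bigg/\sum_{i=2,3}\frac{1-z^{\kappa_i+1}}{1-(-z)^{\kappa_i+1}} . \label{GH}
\end{equation}
Eliminating $P_2+P_3$, we find
\begin{equation}
P_1(z)=\frac{z}{1-z}\cdot\frac{G\,(1+2zH)}{1-\Phi},\qquad \Phi=2z(1+z)\,GH. \label{gf}
\end{equation}
Under \eqref{restr} this gives the degrees $1,5,10,18,27,\dots$, and for positive couplings it gives $1,5,15,43,119,\dots$.

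\begin{proposition}\label{prop-ent}
Let the couplings be constant and nonzero, with $\Gamma_1+\Gamma_2+\Gamma_3\ne0$. Then $e^{-h}$ is the least positive root of $\Phi(z)=1$, and
\[
\theta\le e^h\le1+\sqrt3,
\]
where $\theta=2.5115\ldots$ is the real root of $\theta^3=\theta^2+3\theta+2$. The upper bound is attained for all positive couplings. The lower bound is attained exactly when $\Gamma_1:\Gamma_2:\Gamma_3=-3:2:2$.
\end{proposition}

To prove this, note that for any $\kappa_1,\kappa_2,\kappa_3$ the rational function $P_1$ has positive Taylor coefficients. By Pringsheim's theorem its radius of convergence $e^{-h}$ is a pole. On $(0,1)$ the functions $G$ and $H$ are finite and positive, so the poles in this interval are exactly the roots of $\Phi=1$.

For $\kappa\equiv\infty$ we have $\Phi=2z(1+z)$ and $e^h=1+\sqrt3$. The comparison principle gives the upper bound.

By \eqref{kappa1}, all $\kappa_i\ge2$. If $\kappa_2=\kappa_3=2$, then \eqref{levels} gives
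\[
2\Gamma_1+2\Gamma_2+\Gamma_3=2\Gamma_1+\Gamma_2+2\Gamma_3=0,
\]
so the couplings are proportional to $(-3,2,2)$. For these values the successive pairs $(\lambda,\mu)$ in an odd column are $(0,2),(-1,1),(-2,0),\dots$, and in an even column they are $(5r,5r-3)$, $r\ge0$. Thus $(\kappa_1,\kappa_2,\kappa_3)=(\infty,2,2)$. The equation $\Phi=1$ becomes $2z^3+3z^2+z=1$, and $e^h=\theta$. The left-hand side is less than $1$ at $z=0.398$, so $1/\theta>0.398$.

In all other cases $(\kappa_1,\kappa_2,\kappa_3)$ dominates $(2,2,3)$ or $(2,3,2)$, which have the same $\Phi$. For these triples and $z=0.398$, formulae \eqref{GH} give $G>0.978$ and $H>0.931$, while $2z(1+z)>1.112$. So $\Phi(0.398)>1$, and the comparison principle gives $e^{-h}<0.398<1/\theta$. This completes the proof.

\section{Conclusion.}

The question raised in \cite{V16} has an answer in two parts. Restriction \eqref{restr} is not needed for a bilinear form with polynomial tau-functions, nor for a determinant formula for the general solution. It is needed for solitons that are rational in exponentials and for integrability in the sense of zero entropy. Any violation of it by constant couplings, however small, makes the degrees grow at an exponential rate of at least $\theta$ per row.

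Some limits of these results should be kept in mind. The coefficient matrices in \eqref{gen} do not depend on the Cauchy data, but they are defined recursively. When $h>0$ they are exponentially large, which by proposition \ref{prop-det} cannot be avoided. The value of $h$ refers to evolution along the TL edges of type $1$; the two other directions are obtained by permuting the $\Gamma_i$. Proposition \ref{prop-nogo} does not address solitary waves on a linearly growing background, or solitary waves that are not rational in exponentials.

\appendix

\section{Proof of proposition \ref{prop-bil}(b).}\label{app-a}

Fix an irreducible polynomial in the $x_s$. For a rational function $f$, let $\nu(f)$ be the exponent of this polynomial in $f$. Functions with $\nu\ge0$ form a discrete valuation ring, and by their \emph{residues} we mean their images in its residue field. We write $\chi(\zeta)=1$ for $\zeta=0$ and $\chi(\zeta)=0$ otherwise.

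Let $u_s$ be the current values at some stage, and put $y_s=u_{s+1}-u_{s-1}$. The moves are invertible, so the $u_s$ are algebraically independent and generate the field of rational functions.

\subsection{States.}

We call a stage \emph{regular} if the valuation ring is the localization of $\CC[u]$ at an irreducible polynomial in the current values.

Let $\omega\ge0$ be an integer and $\zeta\in\CC$, with $\zeta=0$ if $\omega=0$. Put $\varepsilon=y_su_s-\zeta$. We say that a stage is in the \emph{state} $(s,\omega,\zeta)$ if
\begin{itemize}
\item $\nu(\varepsilon)=1$ and $\nu(u_s)=-\omega$;
\item the functions $\varepsilon^\omega u_s$ and $u_r$ $(r\ne s,s+1)$ have $\nu=0$, and their residues are algebraically independent over $\CC$.
\end{itemize}
In this state
\begin{equation}
\nu(y_s)=\omega+\chi(\zeta)\ge1, \label{nuy}
\end{equation}
so $u_{s+1}$ has the same residue as $u_{s-1}$.

The state $(s,0,0)$ is the same as a regular stage with $\nu(y_s)>0$. Indeed, at such a regular stage the irreducible polynomial must be $y_s$, and the two conditions follow. Conversely, in the state $(s,0,0)$ the elements of $\CC[u]$ with $\nu>0$ are exactly the multiples of $y_s$. So the valuation ring dominates $\CC[u]_{(y_s)}$. The latter is a valuation ring of the same field, hence the two coincide.

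\subsection{Transitions.}

The initial stage is regular. We show that each later stage is regular or is in one of the above states, by examining all possible moves. Primes mark the quantities after the move.

\emph{1. A regular stage, and a move in a column $s$ with $\nu(y_s)=0$.} We have $\CC[u,1/y_s]=\CC[u',1/y_s]$, so the next stage is regular.

\emph{2. The state $(s,\omega,\zeta)$ with $\omega\ge0$, and a move in column $s$.} Here $y_su_s'=y_su_s+c$. Putting $\zeta'=\zeta+c$, we have
\[
\varepsilon'=\varepsilon,\qquad u_s'=u_s\,\frac{\zeta'+\varepsilon}{\zeta+\varepsilon}.
\]
Hence the next stage is in the state $(s,\omega',\zeta')$ with
\begin{equation}
\omega'=\omega+\chi(\zeta)-\chi(\zeta'), \label{omega}
\end{equation}
because the residue of $\varepsilon^{\omega'}u_s'$ is a nonzero constant multiple of that of $\varepsilon^\omega u_s$. Since $c\ne0$, we have $\omega'\ge0$, and $\omega'=0$ only if $\zeta'=0$.

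\emph{3. The state $(s,\omega,\zeta)$ with $\omega\ge1$, and a move in column $s\pm1$.} Put $v=u_{s\pm2}$. The denominator in \eqref{evol} has $\nu=-\omega$, so the residues of $u_{s-1}$ and $u_{s+1}$ do not change. For both signs $y_s'=y_s+c/(v-u_s)$. Putting $\zeta'=\zeta-c$, we have
\[
\varepsilon'=\varepsilon+\frac{cv}{v-u_s}.
\]
If $\omega\ge2$, the residue of $\varepsilon'/\varepsilon$ is $1$. If $\omega=1$, the residue of $\varepsilon'u_s$ equals that of $\varepsilon u_s-cv$, which is again independent of the residues of the $u_r$. In both cases the next stage is in the state $(s,\omega,\zeta')$.

\emph{4. The state $(s,\omega,\zeta)$ with $\omega\ge1$, and a move in a column $r$ with $|r-s|\ge2$.} The residue of $y_r$ is the difference of two distinct members of the independent family, neither of which is the residue of $u_r$. So $\nu(y_r)=0$, and the move acts birationally on this family. The state does not change.

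For $\n\in\Omega$, let $o(\n)=\chi(\zeta)$ and $o'(\n)=\chi(\zeta')$ if $\n$ is created by a move of kind 2, and let $o(\n)=o'(\n)=0$ otherwise. Put $\omega(\n)=\max\{0,-\nu(u(\n))\}$. By \eqref{nuy} and \eqref{omega}, in all four cases
\begin{equation}
\nu(u^R-u^L)=\omega^B+o-\omega^L-\omega^R,\qquad \omega=\omega^B+o-o'. \label{orders}
\end{equation}

\subsection{Matching.}

We claim that
\begin{equation}
o'(\n)=o(\n^*), \label{match}
\end{equation}
where the right-hand side is $0$ if $\n^*$ does not exist.

The moves of kind 2 are grouped into excursions. An excursion starts when some vertex $\m$ is created from the state $(s,0,0)$, and lasts until $\omega$ returns to $0$, if it ever does. During it, each move in the columns $s-1,s,s+1$ adds $(-1)^s$ times its coupling to $\zeta$. So at the creation of a vertex $\n$ of column $s$,
\[
\zeta=(-1)^s\bigl[\lambda(\n)-\lambda(\m)\bigr],\qquad \zeta'=(-1)^s\bigl[\mu(\n)-\lambda(\m)\bigr].
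\]
Thus, within the excursion, $o$ and $o'$ mark exactly the opening and closing brackets labelled $\lambda(\m)$. By \eqref{omega}, $\omega$ is the number of marked opening brackets minus the number of marked closing ones.

Since $\omega\ge1$ before each marked closing bracket, such a bracket is matched with a marked opening one. Conversely, the excursion cannot end while one of its marked opening brackets is unmatched. So a closing bracket matched with a marked one is itself marked. This proves \eqref{match}.

Finally, \eqref{b1} and \eqref{b2} give
\[
\rho=(u^R-u^L)\,\tau^L\tau^R/\tau^B,\qquad \tau=\tau^B\rho/\rho^* .
\]
Induction on the moves, using \eqref{orders} and \eqref{match}, yields
\[
\nu(\rho)=o,\qquad \nu(\tau)=\max\{0,-\nu(u)\},\qquad \nu(\sigma)=\max\{0,\nu(u)\}.
\]
This holds for every irreducible polynomial. Hence $\sigma,\tau,\rho$ are polynomials, and $\sigma$ and $\tau$ are coprime.

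\section{The size of the matrices.}\label{app-b}

For an operator $\mK$ and a number $\zeta$, let $w(\mK,\zeta)$ be the sequence
\[
\dim\ker(\mK-\zeta)^r-\dim\ker(\mK-\zeta)^{r-1},\qquad r=1,2,\dots.
\]
In the notation of section \ref{sec-det}, put
\[
\mK_s=\mB_s\mA_s=-\mC_{s,s-1}\mC_{s-1,s}+\ket{b_s}\bra{a_s}+\mC_{s,s+1}\mC_{s+1,s},
\]
and let $E_s$ be the current value of the running sum \eqref{levels} in column $s$. We prove by induction on the moves that, in each column,
\begin{itemize}
\item[(I)] $\dim V_s$ equals the value of $P$ at the current vertex;
\item[(II)] for each $\ell\in\CC$, the sequence $w\bigl(\mK_s,(-1)^s(E_s-\ell)\bigr)$ lists the numbers $N(\m)$ for the currently unmatched opening brackets labelled $\ell$, the latest first, followed by zeros.
\end{itemize}
Both statements are trivial until the first move in the column.

A move in column $s\pm1$ adds $c$ to each diagonal block of $\mA_{s\pm1}\mB_{s\pm1}$. The block acting on $V_s$ is $\mp\mC_{s,s\pm1}\mC_{s\pm1,s}$. Hence $\mK_s$ changes by the scalar $-c$. So does $(-1)^sE_s$, and (I) and (II) persist in column $s$.

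Now consider the move that creates $\n$ in column $s$. By \eqref{inter}, $\ker\mA_s$ is invariant under $\mM_s$, and it is annihilated by $\bra{a_s}$. Similarly, $\operatorname{im}\mB_s$ is invariant and contains $\ket{b_s}$. So $\bra{a_s}\mM_s^{-1}\ket{b_s}$ can be calculated on $V_s/\ker\mA_s$ or on $\operatorname{im}\mB_s$. By proposition \ref{prop-bil} and (I), its reduced denominator has degree $\dim V_s$. Therefore $\mA_s$ is injective and $\mB_s$ is surjective.

It follows that $\operatorname{rank}(\mA_s\mB_s)^{r+1}=\operatorname{rank}\mK_s^r$ for all $r\ge0$. Thus $w(\mA_s\mB_s,0)$ is obtained from $w(\mK_s,0)$ by placing in front the number
\[
\dim W_s-\dim V_s=P^L+P^R+1-P^B=N(\n).
\]
At nonzero eigenvalues $\mA_s\mB_s$ and $\mB_s\mA_s$ have the same Jordan blocks. So the passage from $\mK_s$ to $\mA_s\mB_s$ adds the opening bracket of $\n$ to the list with label $\lambda(\n)$ and changes no other list.

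Adding $c$ shifts all eigenvalues and replaces $E_s=\lambda(\n)$ by $\mu(\n)$. Hence $w(\mZ,0)$ is the list with label $\mu(\n)$. Its first term is $\dim\ker\mZ=N(\n^*)$, read as $0$ if $\n^*$ does not exist.

The new operator $\mK_s'$ is the restriction of $\mZ$ to its image. This restriction deletes the first term of $w(\mZ,0)$ and does not affect the nonzero eigenvalues, which is exactly the effect of the closing bracket of $\n$. So (II) persists. Finally, by \eqref{b2},
\[
\dim V_s'=\dim W_s-N(\n^*)=P^B+N(\n)-N(\n^*)=P(\n),
\]
which is (I). This completes the proof of proposition \ref{prop-det}.

\end{document}
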